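\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\cE}{\mathcal{E}}

\title{Least Eigenvalues of Point-Fixing Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $k$-point fixing graph joins two permutations of $S_n$ that agree in exactly $k$ places. Its least eigenvalue was found by Renteln for $k=0$ and by Ku, Lau, and Wong for $k=1$. We find it for all $k\le(1-\varepsilon)n$ and large $n$, and we do the same for perfect matchings. It is attained on one of a bounded number of explicit, nearly rectangular shapes, whose width is fixed by the first sign change in a sequence of Charlier polynomials. The shape is unique for each fixed $k$, and for all but $o(n)$ values of $k$. As an application, we determine the Lov\'asz number of these graphs up to a constant factor for $k\le(1/2-\varepsilon)n$. The proof works with sums of Jack characters at an arbitrary parameter $\alpha>0$.
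\end{abstract}

\section{Introduction}\label{sec:intro}

Fix a real number $\alpha>0$ and put $\beta:=1/\alpha$. For $\lambda\vdash n$, write the integral form Jack polynomial in the power sum basis as
\[
 J_\lambda=\sum_{\mu\vdash n}\theta^\lambda_\alpha(\mu)\,p_\mu .
\]
If $\mathrm{fp}(\mu)$ denotes the multiplicity of $1$ in $\mu$, then the objects of this paper are the sums
\[
 \eta^\lambda_k:=\sum_{\substack{\mu\vdash n\\ \mathrm{fp}(\mu)=k}}\theta^\lambda_\alpha(\mu).
\]
For two values of $\alpha$, the numbers $\{\eta^\lambda_k\}_{\lambda\vdash n}$ are the eigenvalues of a regular graph $\Gamma_{n,k}$ of valency $\eta_k^{(n)}$ (see~\cite[I.7, VII.2]{Macdonald}).
\begin{itemize}
\item For $\alpha=1$ it is the \emph{$k$-point fixing graph}. Its vertex set is $S_n$, and two permutations are adjacent if they agree in exactly $k$ places.
\item For $\alpha=2$ the vertices are the perfect matchings of $K_{2n}$, and two of them are adjacent if they share exactly $k$ edges.
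\end{itemize}
These are the distance graphs of the Hamming metric on permutations and on perfect matchings. Their independent sets are the families in which one intersection size is forbidden, and their least eigenvalues bound such families through Hoffman's inequality. For the corresponding eigenvalue problem on words and subsets, see Brouwer, Cioab\u{a}, Ihringer, and McGinnis~\cite{BCIM}.

For $k=0$ the least eigenvalue belongs to the shape $(n-1,1)$. This is a theorem of Renteln~\cite{Renteln} for permutations and of Godsil and Meagher~\cite{GM} for perfect matchings, and Lindzey~\cite{Lindzey} extended it to all $\alpha\ge1$. Ku, Lau, and Wong gave a recurrence for the eigenvalues of the $k$-point fixing graph~\cite{KLW1} and found the least one for $k=1$~\cite{KLW2}. Ellis~\cite{Ellis} used the spectrum for $k=1$ to solve the corresponding forbidden intersection problem. To our knowledge, the least eigenvalue has not been determined for any fixed $k\ge2$, nor for $k$ proportional to $n$.

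Our answer is expressed through the monic \emph{Charlier polynomials} $a_u(t)$, given by
\begin{equation}\label{eq:gf}
 \sum_{u\ge0}a_u(t)\frac{z^u}{u!}=(1+z)^te^{-\beta z}.
\end{equation}
We abbreviate $a_u:=a_u(k)$ and set
\[
 \tau=\tau(k):=\min\{u: a_u<0\},\qquad \ell:=n-\tau .
\]
We will see that $\tau=k-2\sqrt{\beta k}+O(k^{1/4}+1)$. For $\alpha=1$ the first values are as follows.
\[
\begin{array}{c|rrrrrrrrr}
k&0&1&2&3&4&5&6&7&8\\\hline
\tau&1&2&2&3&3&4&5&6&6\\
a_\tau&-1&-1&-1&-4&-1&-19&-151&-1091&-887
\end{array}
\]
For an integer $0\le s\le n/\ell$, let $\Lambda_s$ be the unique partition of $n$ of the form
\[
 \Lambda_s=(\ell^{\,s},(\ell-1)^r,b),\qquad 0\le b<\ell-1 .
\]
Let $\Lambda:=\Lambda_{\lfloor n/\ell\rfloor}$. This shape has as many rows of length $\ell$ as possible, followed by the remainder. A \emph{minimizer} is a shape $\lambda\vdash n$ for which $\eta^\lambda_k$ is least.

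\begin{theorem}\label{thm:main}
For all $\alpha>0$ and $0<\varepsilon<1$ there are $n_0$ and $\delta>0$ such that the following hold for $n\ge n_0$ and $0\le k\le(1-\varepsilon)n$.
\begin{enumerate}
\item[(i)] Every minimizer is one of the shapes $\Lambda_s$.
\item[(ii)] If $|a_{\tau+1}|\le\delta n|a_\tau|$, then $\Lambda$ is the only minimizer.
\end{enumerate}
\end{theorem}

There are at most $1/\varepsilon+2$ shapes $\Lambda_s$, and Equations~\eqref{eq:invert} and~\eqref{eq:diff} below give their eigenvalues as explicit finite sums. The hypothesis of (ii) rarely fails.

\begin{corollary}\label{cor:most}
For all but $o(n)$ values of $k\in\{0,\dots,n\}$, the only minimizer is $\Lambda$.
\end{corollary}

\begin{corollary}\label{cor:two}
If $n$ is large and $k\le n/2$, then every minimizer is $(n-\tau,\tau)$ or $(n-\tau-1,\tau+1)$. If $k$ is fixed and $n$ is large, then the only minimizer is $(n-\tau,\tau)$, and
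\[
 \eta_k^{(n-\tau,\tau)}\big/\eta_k^{(n)}=(a_\tau+o(1))\,n^{-\tau}.
\]
\end{corollary}

Hoffman's bound can often be improved by weighting the edges, and the best bound obtainable in this way is the Lov\'asz number $\vartheta$~\cite{Lovasz}. Our second result says that here the gain is at most a constant factor.

\begin{theorem}\label{thm:theta}
Let $\alpha\in\{1,2\}$, let $N$ be the number of vertices of $\Gamma_{n,k}$, and let $\rho:=|\min_\lambda\eta^\lambda_k|/\eta^{(n)}_k$. For each $\varepsilon>0$ there is $c>0$ such that, for large $n$ and all $k\le(1/2-\varepsilon)n$,
\[
 c\rho N\le\vartheta(\Gamma_{n,k})\le\rho N .
\]
For fixed $k$ we have $\vartheta(\Gamma_{n,k})=(|a_\tau|+o(1))\,n^{-\tau}N$.
\end{theorem}

For $\alpha=1$, fixed $k$, and large $n$, the independence number of $\Gamma_{n,k}$ is $(n-k-1)!$ by a theorem of Ellis and Lifshitz~\cite{EL}. The Lov\'asz number therefore exceeds it by a factor of order $n^{k+1-\tau}$. This exponent is positive for every $k\ge2$, and it grows like $2\sqrt k$.

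\subsection*{Organization}

Section~\ref{sec:prelim} states the facts on Jack polynomials that we quote. In Section~\ref{sec:charlier} we write $\eta^\lambda_k$ as a series in Charlier polynomials and compute the effect of moving one cell of $\lambda$. In Section~\ref{sec:hooks} we show that, in the critical range, only two terms of the series matter. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}, its corollaries in Section~\ref{sec:cor}, and Theorem~\ref{thm:theta} in Section~\ref{sec:theta}. The last section describes the cases that remain open.

\section{Preliminaries}\label{sec:prelim}

We write $\lambda'_p$ for the height of column $p$ of $\lambda$, and we call $n-\lambda_1$ the \emph{depth} of $\lambda\vdash n$. Rising and falling factorials are denoted $(y)_r$ and $y^{\underline r}$.

We use two standard identities, for which see~\cite{Stanley,Lassalle,OO}. First,
\[
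 \frac1{i!}\frac{\partial^i}{\partial p_1^i}J_\lambda=\sum_{\kappa\vdash n-i}\binom{\lambda}{\kappa}J_\kappa ,
\]
where the generalized binomial coefficients $\binom\lambda\kappa$ are non-negative and vanish unless $\kappa\subseteq\lambda$. Second, by the Pieri rule, $p_1J_\kappa$ is a non-negative combination of the $J_\nu$ with $\nu$ obtained by adding a cell to $\kappa$.

Evaluate the first identity at $p_1=p_2=\dots=1$, that is, at a single variable equal to $1$. Only the one-row shape $\kappa$ survives, so
\begin{equation}\label{eq:moments}
 \sum_t\binom ti\eta^\lambda_t=T_{n-i}(\lambda),\qquad\text{where}\quad T_r(\lambda):=\binom{\lambda}{(r)}\alpha^r(\beta)_r .
\end{equation}
In terms of shifted Jack polynomials, $T_r(\lambda)=J^\star_{(r)}(\lambda)/r!$. It vanishes for $r>\lambda_1$. Binomial inversion gives
\begin{equation}\label{eq:invert}
 \eta^\lambda_k=\sum_{i=k}^n(-1)^{i-k}\binom ikT_{n-i}(\lambda).
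\end{equation}
The two identities also give $p_1\frac{\partial}{\partial p_1}J_\lambda=\sum_\nu\gamma_{\lambda\nu}J_\nu$, where $\gamma_{\lambda\nu}\ge0$, and $\gamma_{\lambda\nu}=0$ if the depths of $\lambda$ and $\nu$ differ by more than one. This operator multiplies $p_\mu$ by $\mathrm{fp}(\mu)$, so
\begin{equation}\label{eq:updown}
 t\,\eta^\lambda_t=\sum_\nu\gamma_{\lambda\nu}\,\eta^\nu_t\qquad\text{for all }t.
\end{equation}

For $m\ge\lambda_1$, regard $\lambda$ as having $m$ columns, some possibly empty, and put
\[
 P_{\lambda,m}(x):=\prod_{p=1}^m(z_p-x),\qquad z_p:=m-p+\beta\lambda'_p .
\]
We write $P_\lambda:=P_{\lambda,\lambda_1}$. The number $H(\lambda):=\alpha^{\lambda_1}P_\lambda(0)$ is the product of the lower hook lengths in the first row of $\lambda$. We need the following formulas of Lindzey. The first combines results of Alexandersson and F\'eray~\cite{AF} and of Filmus and Lindzey~\cite{FL}.

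\begin{theorem}[{\cite[Sections 4 and 5]{Lindzey}}]\label{thm:quoted}
Let $m=\lambda_1$ and $0\le r\le m$. For $I\subseteq\{1,\dots,m\}$, let $\lambda^I$ be the shape formed by the columns of $\lambda$ indexed by $I$. Then $T_r(\lambda)=\sum_{|I|=r}H(\lambda^I)$, and
\begin{equation}\label{eq:diff}
 T_{m-r}(\lambda)=\alpha^{m-r}\sum_{x=0}^r\frac{(-1)^xP_\lambda(x)}{x!\,(r-x)!}.
\end{equation}
\end{theorem}

The right side of~\eqref{eq:diff} vanishes for $r>m$, because $P_\lambda$ has degree $m$.

\begin{lemma}\label{lem:ratio}
For $1\le r\le\lambda_1$ we have $T_r(\lambda)>0$ and
\[
 (\lambda_1-r+1)\,T_{r-1}(\lambda)\le\max(1,\beta)\,T_r(\lambda).
\]
\end{lemma}
\begin{proof}
Positivity is clear from Theorem~\ref{thm:quoted}. Let $\nu$ be any shape with $r$ columns. In $P_\nu(1)/P_\nu(0)=\prod_p(1-1/z_p)$, the last factor is at least $1-\alpha$ and the others lie in $(0,1)$. Hence~\eqref{eq:diff} gives
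\[
 T_{r-1}(\nu)=\beta H(\nu)\big(1-P_\nu(1)/P_\nu(0)\big)\le\max(1,\beta)H(\nu).
\]
Sum this over $\nu=\lambda^I$ with $|I|=r$. Each set of $r-1$ columns lies in $\lambda_1-r+1$ such sets $I$.
\end{proof}

From now on $\alpha$ and $\varepsilon$ are fixed. In all estimates $n$ is large and $k\le(1-\varepsilon)n$. The letters $c,C$ denote positive constants that depend only on $\alpha$ and $\varepsilon$ and may change from line to line. Error terms are uniform in $k$ and in the shape. We put
\[
 w:=\big\lfloor n/\sqrt{\log n}\big\rfloor .
\]
Thus $\sqrt n=o(w)$, $w=o(n)$, and $w!$ grows faster than $C^n$ for every $C$.

\section{Charlier Polynomials}\label{sec:charlier}

The generating function~\eqref{eq:gf} gives $a_0(t)=1$, $a_1(t)=t-\beta$, and
\begin{align}
 a_u(t)&=\sum_i\binom ui\binom ti i!\,(-\beta)^{u-i},\label{eq:explicit}\\
 a_{u+1}(t)&=(t-u-\beta)\,a_u(t)-\beta u\,a_{u-1}(t).\label{eq:rec}
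\end{align}
By~\eqref{eq:explicit}, we have $a_k(u)=(-\beta)^{k-u}a_u$ and $|a_u|\le k!\,(1+\beta)^u$. By~\eqref{eq:rec}, no two consecutive $a_u$ vanish.

For a polynomial $Q$ and an integer $j\ge0$, define the absolutely convergent series
\[
 \cE_j[Q]:=\sum_{x\ge0}\frac{(-1)^x}{x!}\,Q(x)\,a_{j+x}.
\]
We rescale the eigenvalues by a positive factor that does not depend on the shape:
\[
 E(\lambda):=e^{\beta}k!\,\beta^{\,n-k}\,\eta^\lambda_k .
\]
The case $k=0$ of the next formula is the Poisson expectation of~\cite[Section 6]{Lindzey}.

\begin{proposition}\label{prop:series}
If $\lambda\vdash n$ and $\lambda_1\le m\le n$, then $E(\lambda)=\cE_{n-m}[P_{\lambda,m}]$.
\end{proposition}
\begin{proof}
Since $P_{\lambda,m+1}(x)=-xP_{\lambda,m}(x-1)$, the right side does not depend on $m$. So take $m=\lambda_1$ and $j=n-m$. Insert~\eqref{eq:diff} into~\eqref{eq:invert}, with $i=j+x+y$. The terms with $i>n$ vanish and may be included. The resulting double series converges absolutely, and
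\[
 \eta^\lambda_k=(-1)^{j-k}\sum_{x\ge0}\frac{\alpha^{m-x}P_\lambda(x)}{x!}\sum_{y\ge0}\frac{(-\beta)^y}{y!}\binom{j+x+y}{k}.
\]
With $u=j+x$, the inner sum is
\[
 [z^k]\,(1+z)^ue^{-\beta(1+z)}=e^{-\beta}a_k(u)/k!=e^{-\beta}(-\beta)^{k-u}a_u/k!.
\]
Finally, $(-1)^{j-k}\alpha^{m-x}(-\beta)^{k-u}=(-1)^x\alpha^{n-k}$.
\end{proof}

For fixed $m$, the proposition shows that $E(\lambda)$ is symmetric and multi-affine in $z_1,\dots,z_m$. We can therefore use the classical device of varying two coordinates while keeping their sum fixed (compare~\cite{Hoeffding}).

\begin{lemma}[Exchange]\label{lem:exchange}
Let $\lambda_1\le m\le n$ and $1\le p<q\le m$. Let $Q$ be $P_{\lambda,m}$ with the factors of columns $p$ and $q$ deleted.
\begin{enumerate}
\item[(a)] If moving a cell from column $p$ to column $q$ gives a partition $\nu$, then $E(\nu)-E(\lambda)$ is a positive multiple of $\cE_{n-m}[Q]$.
\item[(b)] If moving a cell from column $q$ to column $p$ gives a partition $\nu$, then $E(\nu)-E(\lambda)$ is a negative multiple of $\cE_{n-m}[Q]$.
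\end{enumerate}
\end{lemma}
\begin{proof}
The difference $P_{\nu,m}-P_{\lambda,m}$ is $\beta(z_p-z_q-\beta)Q$ in (a) and $-\beta(z_p-z_q+\beta)Q$ in (b). Here $z_p-z_q=q-p+\beta(\lambda'_p-\lambda'_q)>0$, and in (a) we have $\lambda'_p-\lambda'_q\ge2$.
\end{proof}

A single $a_j$ may be very small or zero, so we measure the size of the sequence by
\[
 A_j:=\max\big(|a_j|,\,|a_{j+1}|/n\big)>0 .
\]

\begin{lemma}\label{lem:charlier}
The following hold.
\begin{enumerate}
\item[(a)] $1\le\tau\le k+1$ and $\tau=k-2\sqrt{\beta k}+O(k^{1/4}+1)$.
\item[(b)] $A_j\ge c^nj!$ for $0\le j\le\tau$.
\item[(c)] $|a_{j+x}|\le nA_j(2w)^{x-1}$ whenever $\max(0,k-w)\le j\le j+x\le k+w$.
\item[(d)] $a_{\tau+1}\le C\sqrt n\,|a_\tau|$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that $a_0,\dots,a_{k+1}$ are all non-negative. Then $a_{k+1}=-\beta a_k-\beta ka_{k-1}$ forces two consecutive zeros, or $a_0=0$ when $k=0$. Hence $\tau\le k+1$.

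As long as $a_0,\dots,a_u$ are positive, the ratios $r_u:=a_u/a_{u-1}$ satisfy
\[
 r_1=k-\beta,\qquad r_{u+1}=k-u-\beta-\beta u/r_u .
\]
Let $u_0:=\lfloor k-\beta-2\sqrt{\beta k}\rfloor$. For $0\le u\le u_0$ we have $(k-u-\beta)^2\ge4\beta k$, so induction gives
\begin{equation}\label{eq:growth}
 r_{u+1}\ge(k-u-\beta)/2>0\qquad(0\le u\le u_0).
\end{equation}
In particular $\tau>u_0$. Now let $k$ be large and put $u_1:=\lceil k-2\sqrt{\beta k}+k^{1/4}\rceil$. If $u\ge u_1$ and $a_0,\dots,a_u$ are positive, then $r_{u+1}\le2\sqrt{\beta k}$, and the AM--GM inequality gives
\[
 r_{u+1}-r_u\le k-u-2\sqrt{\beta u}\le-k^{1/4}+O(1).
\]
So the first non-positive term has index at most $u_1+O(k^{1/4})$. If that term is zero, the next one is negative. This proves (a).

Let $u_*:=\max(u_0,0)$. By~\eqref{eq:growth}, $a_j\ge c^jj!$ for $j\le u_*$. Reading~\eqref{eq:rec} backwards gives
\[
 \max(|a_{u-1}|,|a_u|)\le Cn\max(|a_u|,|a_{u+1}|)\qquad(1\le u\le n).
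\]
Since $\tau-u_*=O(\sqrt n)$, passing from $u_*$ to any larger $j\le\tau$ costs a factor $n^{O(\sqrt n)}$. This proves (b).

Part (c) is immediate for $x=0,1$. It follows for larger $x$ by induction, because $|a_{u+1}|\le(w+\beta)|a_u|+\beta n|a_{u-1}|$ in this range and $2w(w+\beta)+\beta n\le(2w)^2$. Part (d) follows from~\eqref{eq:rec} at $u=\tau$, since $a_{\tau-1}\ge0$ and $|k-\tau-\beta|=O(\sqrt n)$.
\end{proof}

\section{Estimates for Hook Products}\label{sec:hooks}

Let $0\le j<n$ and $m=n-j$. Call a polynomial $Q$ \emph{admissible at depth $j$} if it is obtained by deleting at most three factors from $P_{\lambda,m}$, for some $\lambda\vdash n$ with $\lambda_1\in\{m-1,m\}$. If column $m$ is empty, we require its factor to be one of those deleted. Every remaining factor then has $z_p\ge m-p+\beta$, so
\begin{equation}\label{eq:Q0}
 Q(0)\ge c^n\,m!.
\end{equation}
Let $M_j$ be the largest value of $P_\lambda(0)$ over the shapes of depth $j$.

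\begin{lemma}\label{lem:hooks}
Let $Q$ be admissible at depth $j$.
\begin{enumerate}
\item[(a)] The sum of $(x+1)|Q(x)a_{j+x}|/x!$ over all $x\ge0$ with $j+x>k+w$ is at most $C^nn!/w!$.
\item[(b)] If $j\le k+w$, then $|Q(x)|/x!\le(C/n)^xQ(0)$ for all integers $0\le x\le2w$.
\item[(c)] If the factor of column $m$ has been deleted, then $Q(1)\ge c\,Q(0)/n$.
\item[(d)] If $1\le j\le k+w$, then $M_j\le(C/n)M_{j-1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) We have $|z_p-x|\le(1+\beta\lambda'_p)\max(1,|m-p-x|)$, and this bound is at least $1$. Therefore
\[
 \frac{|Q(x)|}{x!}\le
 \begin{cases}
 e^{\beta n}(m-x)!&\text{if }x<m,\\
 e^{\beta n}/(x-m)!&\text{if }x\ge m.
 \end{cases}
\]
In the range of summation $m-x<n-k-w$. Using $|a_u|\le k!(1+\beta)^u$, we find that the sum is at most $C^nk!\,(n-k-w)!\le C^nn!/w!$.

(b) Here $m\ge\varepsilon n/2$. Index the columns from the right by $i=m-p$, and put $L:=\lfloor m/2\rfloor$, so that $x\le L/2$. A column with $i<L$ has height at most $4/\varepsilon$. With $K:=\lceil4\beta/\varepsilon\r\rceil$, it thus satisfies $z_p\le i+K$. Each factor of $|Q(x)|/Q(0)$ is bounded as follows:
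\[
 \Big|1-\frac x{z_p}\Big|\le
 \begin{cases}
 (x-i+K)/(i+\beta)&\text{if }0\le i<x,\\
 (i+K-x)/(i+K)&\text{if }x\le i<L,\\
 1&\text{if }i\ge L.
 \end{cases}
\]
Each of these bounds is at least $1/(x+1)$, so the deleted factors cost at most $(x+1)^3$. Hence
\[
 \frac{|Q(x)|}{x!\,Q(0)}\le(x+1)^3\cdot\frac{(K+1)_x}{(\beta)_x}\cdot\frac{(K)_x}{x!}\cdot\frac1{(L+K-x)_x}\le(C/n)^x .
\]

(c) We have $Q(1)/Q(0)\ge\prod_{i=1}^{m-1}\big(1-\frac1{i+\beta}\big)=\beta/(m-1+\beta)$.

(d) Take $\lambda$ of depth $j$, and form $\nu$ by moving the last cell of its last row to the end of its first row. The column that loses a cell had $z_p\ge2\beta$, and now has $z_p+1-\beta\ge(z_p+1)/2$. Every other $z_p$ increases by $1$, and the new column contributes a factor $\beta$. With $L$ and $K$ as in (b),
\[
 \frac{P_\nu(0)}{P_\lambda(0)}\ge\frac\beta2\prod_{i=0}^{L-1}\Big(1+\frac1{i+K}\Big)=\frac{\beta(L+K)}{2K}\ge cn. \qedhere
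\]
\end{proof}

\begin{lemma}[Two-term expansion]\label{lem:two}
If $\max(0,k-w)\le j\le\tau$ and $Q$ is admissible at depth $j$, then
\begin{align*}
 \cE_j[Q]&=Q(0)a_j-Q(1)a_{j+1}+o(Q(0)A_j),\\
 \cE_j[xQ]&=-Q(1)a_{j+1}+o(Q(0)A_j).
\end{align*}
\end{lemma}
\begin{proof}
By Lemmas~\ref{lem:hooks}(b) and~\ref{lem:charlier}(c), the terms with $x\ge2$ and $j+x\le k+w$ contribute at most
\[
 CQ(0)A_j\sum_{x\ge2}x\,(2Cw/n)^{x-1}=o(Q(0)A_j)
\]
to either series. The terms with $j+x>k+w$ contribute at most $C^nn!/w!$. This is also $o(Q(0)A_j)$, because~\eqref{eq:Q0} and Lemma~\ref{lem:charlier}(b) give
\begin{equation}\label{eq:big}
 Q(0)A_j\ge c^n(n-j)!\,j!\ge(c/2)^n\,n!.
\end{equation}
\end{proof}

The least value of $E$ will turn out to have order of magnitude $B$, where
\[
 A:=A_\tau,\qquad B:=AM_\tau .
\]

\begin{lemma}\label{lem:deep}
If $\lambda$ has depth at least $\tau+2$, then $E(\lambda)=o(B)$. If $\lambda$ has depth $\tau+1$, then
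\[
 |E(\lambda)|\le CM_\tau|a_{\tau+1}|/n+o(B).
\]
\end{lemma}
\begin{proof}
Let $j>\tau$ be the depth of $\lambda$. In $\cE_j[P_\lambda]$, the terms with $j+x>k+w$ sum to $o(B)$, by Lemma~\ref{lem:hooks}(a) and~\eqref{eq:big}. By Lemma~\ref{lem:hooks}(b) and (d), the term with $j+x=\tau+y\le k+w$ has absolute value at most $M_\tau(C/n)^y|a_{\tau+y}|$. By Lemma~\ref{lem:charlier}(c), the sum of these bounds over $y\ge2$ is $o(B)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

We first exhibit a large negative eigenvalue. We then exclude the shapes of small depth, and finish with the exchange lemma.

\begin{lemma}\label{lem:negative}
There is a constant $c_0>0$ such that $\min_\lambda E(\lambda)\le-c_0B$.
\end{lemma}
\begin{proof}
Choose $\lambda$ of depth $\tau$ with $P_\lambda(0)=M_\tau$. By Lemmas~\ref{lem:two} and~\ref{lem:hooks}(b), there is a constant $C_0\ge1$ with
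\[
 E(\lambda)\le M_\tau\big(a_\tau+C_0|a_{\tau+1}|/n+o(A)\big).
\]
If $|a_{\tau+1}|\le nA/(2C_0)$, then $a_\tau=-A$ and $E(\lambda)\le-B/3$.

Otherwise $a_{\tau+1}<-nA/(2C_0)$, by Lemma~\ref{lem:charlier}(d). Form $\nu$ by moving all the cells of the last column of $\lambda$ to the bottom of its first column. Then $P_{\nu,\ell}=-xQ$ with $Q$ admissible at depth $\tau$. The last column of $\lambda$ has height at most $n/\ell\le C$, so $Q(0)\ge cM_\tau$. Lemmas~\ref{lem:two} and~\ref{lem:hooks}(c) now give
\[
 E(\nu)=Q(1)a_{\tau+1}+o(Q(0)A)\le-cQ(0)A\le-cB. \qedhere
\]
\end{proof}

\begin{lemma}\label{lem:shallow}
If $\lambda$ has depth at most $\tau-2$, then $E(\lambda)\ge0$.
\end{lemma}
\begin{proof}
Let $j$ be the depth, and suppose first that $j\ge k-w$. By~\eqref{eq:rec} and the definition of $\tau$, we have $0\le a_{j+1}\le wa_j$. So $A_j=a_j$, and Lemmas~\ref{lem:two} and~\ref{lem:hooks}(b) give
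\[
 E(\lambda)=(1+o(1))P_\lambda(0)a_j>0.
\]

Let $\Omega$ be the set of shapes of depth less than $k-w$, and assume that it is not empty. We handle $\Omega$ by a maximum principle. Put $i:=k-\lfloor w/2\rfloor$ and $\psi:=T_{n-i}$. This function is non-negative on all shapes and positive on $\Omega$. Combining~\eqref{eq:moments} and~\eqref{eq:updown} with $t\binom ti=i\binom ti+(i+1)\binom t{i+1}$, we get
\[
 \sum_\nu\gamma_{\lambda\nu}\psi(\nu)=i\,T_{n-i}(\lambda)+(i+1)\,T_{n-i-1}(\lambda).
\]
For $\lambda\in\Omega$ we have $\lambda_1-(n-i)\ge w/2$. By Lemma~\ref{lem:ratio}, the right side is then at most $(i+Cn/w)\psi(\lambda)$, which is less than $k\psi(\lambda)$.

Suppose that the minimum of $E/\psi$ on $\Omega$ is a negative number $-h$, attained at $\lambda$. If $\gamma_{\lambda\nu}>0$, then either $\nu\in\Omega$, or $\nu$ has depth $k-w\le\tau-2$ and so $E(\nu)>0$. In both cases $E(\nu)\ge-h\psi(\nu)$. By~\eqref{eq:updown},
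\[
 -hk\,\psi(\lambda)=kE(\lambda)=\sum_\nu\gamma_{\lambda\nu}E(\nu)\ge-h\sum_\nu\gamma_{\lambda\nu}\psi(\nu)>-hk\,\psi(\lambda),
\]
a contradiction.
\end{proof}

\begin{proposition}\label{prop:depth}
Every minimizer has depth $\tau$ or $\tau+1$.
\end{proposition}
\begin{proof}
By Lemmas~\ref{lem:deep}, \ref{lem:negative}, and~\ref{lem:shallow}, it remains to exclude a shape $\lambda$ of depth $\tau-1$. Let $Q$ be $P_\lambda$ without its first and last factors. Since $a_{\tau-1}\ge0>a_\tau$, Lemmas~\ref{lem:two} and~\ref{lem:hooks}(c) give
\[
 \cE_{\tau-1}[Q]=Q(0)a_{\tau-1}+Q(1)|a_\tau|+o(Q(0)A_{\tau-1})\ge c\,Q(0)A_{\tau-1}>0 .
\]
By Lemma~\ref{lem:exchange}(b), moving a cell from the last column to the first strictly decreases $E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\lambda$ be a minimizer. By Proposition~\ref{prop:depth}, $\lambda_1\in\{\ell-1,\ell\}$. We regard $\lambda$ as having $m=\ell$ columns.

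(i) We must show that $\lambda'_1\le\lambda'_{\ell-1}+1$. Suppose not. Let $p$ be the last column of height $\lambda'_1$, and let $q$ be the first column of height $\lambda'_{\ell-1}$, so that $p<q<\ell$. Let $Q$ be $P_{\lambda,\ell}$ without the factors of columns $p$, $q$, and $\ell$. Put
\[
 S_0:=\cE_\tau[Q],\qquad S_1:=\cE_\tau[xQ],\qquad R:=Q(0)A .
\]
Lemma~\ref{lem:two} gives
\begin{equation}\label{eq:S}
 S_0-S_1=Q(0)a_\tau+o(R),\qquad S_1=-Q(1)a_{\tau+1}+o(R).
\end{equation}
By Lemma~\ref{lem:hooks}, $c/n\le Q(1)/Q(0)\le C/n$. In particular, Lemma~\ref{lem:charlier}(d) shows that $S_1\ge-o(R)$.

Moving a cell from column $p$ to column $q$ gives a partition. By minimality and Lemma~\ref{lem:exchange}(a),
\begin{equation}\label{eq:first}
 z_\ell S_0-S_1=\cE_\tau[(z_\ell-x)Q]\ge0 .
\end{equation}

Suppose that column $\ell$ is empty. Then $z_\ell=0$, so $S_1\le0$ and hence $S_1=o(R)$. By~\eqref{eq:S}, $a_{\tau+1}=o(nA)$. Lemma~\ref{lem:deep} now gives $E(\lambda)=o(B)$, contrary to Lemma~\ref{lem:negative}.

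Suppose instead that column $\ell$ is not empty, so that $z_\ell\ge\beta$. Moving a cell from column $\ell$ to column $q$ also gives a partition. By minimality and Lemma~\ref{lem:exchange}(b),
\[
 z_pS_0-S_1=\cE_\tau[(z_p-x)Q]\le0 .
\]
Since $z_p>z_\ell$, comparison with~\eqref{eq:first} yields $S_0\le0$. Therefore
\[
 -o(R)\le S_1\le z_\ell S_0\le\beta S_0\le0,
\]
and both $S_0$ and $S_1$ are $o(R)$. By~\eqref{eq:S}, both $|a_\tau|$ and $|a_{\tau+1}|/n$ are $o(A)$. This is impossible, because $A$ is the larger of the two.

(ii) Assume that $|a_{\tau+1}|\le\delta n|a_\tau|$ with $\delta\le1$, so that $a_\tau=-A$. By Lemma~\ref{lem:deep}, shapes of depth $\tau+1$ have $|E|\le(C\delta+o(1))B$. If $\delta$ is small, Lemma~\ref{lem:negative} excludes them, and so $\lambda_1=\ell$.

Suppose that $\lambda'_1\ge\lambda'_\ell+2$. Then we may move a cell from the last column of height $\lambda'_1$ to the first column of height $\lambda'_\ell$. If $Q$ is $P_\lambda$ without these two factors, then
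\[
 \cE_\tau[Q]\le Q(0)A\,(-1+C\delta+o(1))<0
\]
for small $\delta$. By Lemma~\ref{lem:exchange}(a) the move decreases $E$, a contradiction. Thus $\lambda'_1\le\lambda'_\ell+1$, which means that $\lambda=\Lambda$.
\end{proof}

\section{Proofs of Corollaries~\ref{cor:most} and~\ref{cor:two}}\label{sec:cor}

\begin{proof}[Proof of Corollary~\ref{cor:most}]
Since $\varepsilon$ is arbitrary, it suffices to show that the hypothesis of Theorem~\ref{thm:main}(ii) fails for only $o(n)$ values $k\le(1-\varepsilon)n$. By~\eqref{eq:rec},
\[
 |a_{\tau+1}|\le C\sqrt n\,|a_\tau|+\beta n\,a_{\tau-1}.
\]
So each such $k$ lies in the set
\[
 \mathcal B:=\{k:|a_\tau|\le Da_{\tau-1}\},\qquad D:=2\beta/\delta,
\]
which does not depend on $n$. We show that $\mathcal B$ has density zero.

When $a_{\tau-1}>0$, put $y(k):=a_\tau/a_{\tau-1}<0$. Consider large $k$ for which $y=y(k)$ lies in a fixed bounded interval. By~\eqref{eq:gf}, $a_u(k+1)=a_u+ua_{u-1}$. This is non-negative for $u<\tau$, and with~\eqref{eq:rec} it gives
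\begin{align*}
 a_\tau(k+1)&=(y+\tau)\,a_{\tau-1}>0,\\
 a_{\tau+1}(k+1)&=\big((k+1-\beta)y-\beta\tau\big)\,a_{\tau-1}<0 .
\end{align*}
Hence $\tau(k+1)=\tau(k)+1$. Since $\tau/k\to1$, we also get $y(k+1)=y(k)-\beta+o(1)$.

Fix an integer $r$ and iterate this $r$ times. For every sufficiently large $k\in\mathcal B$, at most $D/\beta+2$ of the integers $k,\dots,k+r$ lie in $\mathcal B$. The upper density of $\mathcal B$ is therefore at most $(D/\beta+2)/r$, for every $r$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:two}]
If $k\le n/2$ and $n$ is large, then $\tau\le n/2-1$ by Lemma~\ref{lem:charlier}(a). The only shapes $\Lambda_s$ are then $\Lambda_0=(n-\tau-1,\tau+1)$ and $\Lambda_1=(n-\tau,\tau)$.

If $k$ is fixed, then $a_\tau\ne0$ and $a_{\tau+1}$ are constants, so Theorem~\ref{thm:main}(ii) applies. Lemma~\ref{lem:two}, at depths $\tau$ and $0$, gives
\[
 E\big((n-\tau,\tau)\big)=(a_\tau+o(1))(\beta)_{n-\tau},\qquad E\big((n)\big)=(1+o(1))(\beta)_n .
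\]
The quotient is $(a_\tau+o(1))n^{-\tau}$.
\end{proof}

\section{The Lov\'asz Number}\label{sec:theta}

In this section $\alpha\in\{1,2\}$. Recall from~\cite{Lovasz} that $\vartheta$ is the maximum of $\mathbf 1^{\mathsf T}X\mathbf 1/\operatorname{tr}X$ over the non-zero positive semidefinite matrices $X$ that vanish on the edges. For a regular graph it is at most Hoffman's bound, which here is $\rho N/(1+\rho)$. So only the lower bounds in Theorem~\ref{thm:theta} need proof.

Let $K_u$ be the matrix whose entry at a pair of vertices with exactly $t$ agreements is $a_u(t)$. For permutations, these Charlier kernels go back to Conder and Godsil~\cite{CG} and Tarnanen~\cite{Tarnanen}.

\begin{lemma}\label{lem:psd}
If $u\le n/2$, then $K_u$ is positive semidefinite and $0\le a_u(n)\le n^{\underline u}$.
\end{lemma}
\begin{proof}
By~\eqref{eq:explicit} and~\eqref{eq:moments}, the eigenvalue of $K_u$ at a shape $\lambda$ of depth $j$ is
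\[
 \sum_{i\le u}\frac{u!\,(-\beta)^{u-i}}{(u-i)!}\,T_{n-i}(\lambda).
\]
This is zero if $j>u$. Otherwise insert~\eqref{eq:diff}, with $i=j+x+y$. For fixed $x$, the sum over $y$ is a multiple of $(\beta-\beta)^{u-j-x}$. Only $x=u-j$ remains, and the eigenvalue is
\[
 \frac{u!\,\alpha^{n-u}}{x!}\,(-1)^xP_\lambda(x),\qquad P_\lambda(x)=\prod_{p=1}^{n-j}(n-u-p+\beta\lambda'_p).
\]
The factors with $p\le n-u$ are positive. The other $x$ factors have $p>n-u\ge j\ge\lambda_2$, so $\lambda'_p=1$, and each is at most $\beta-1\le0$. The eigenvalue is thus non-negative.

It follows that the diagonal entry $a_u(n)$ is non-negative for all $u\le n/2$. Then~\eqref{eq:rec} gives $a_u(n)\le n^{\underline u}$ by induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:theta}]
If $u\le n/2$ and $a_u<0$, then $K_u+|a_u|\mathbf 1\mathbf 1^{\mathsf T}$ is positive semidefinite and vanishes on the edges of $\Gamma_{n,k}$. Hence
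\begin{equation}\label{eq:thetalower}
 \vartheta(\Gamma_{n,k})\ge\frac{y_u}{1+y_u}\,N,\qquad y_u:=\frac{|a_u|}{n^{\underline u}}.
\end{equation}
For fixed $k$, take $u=\tau$. Corollary~\ref{cor:two} shows that $y_\tau\sim\rho\sim|a_\tau|n^{-\tau}$, which proves the last assertion.

Now let $k\le(1/2-\varepsilon)n$. For $\lambda$ of depth $\tau$,
\[
 \frac{P_\lambda(0)}{(\beta)_\ell}=\prod_{p\le\tau}\Big(1+\frac{\beta(\lambda'_p-1)}{\ell-p+\beta}\Big)\le\exp\Big(\frac{\beta\tau}{\ell-\tau}\Big)\le C .
\]
By Proposition~\ref{prop:depth} and Lemmas~\ref{lem:two} and~\ref{lem:deep}, we get $|\min_\lambda E(\lambda)|\le CB\le CA(\beta)_\ell$.

The valency of $\Gamma_{n,k}$ is $\binom nk$ times that of $\Gamma_{r,0}$, where $r=n-k$. The latter is asymptotic to $r!/e$ for $\alpha=1$ and to $(2r-1)!!/\sqrt e$ for $\alpha=2$, that is, to $e^{-\beta}\alpha^r(\beta)_r$ in both cases. Since $(\beta)_r$ has order $r!\,r^{\beta-1}$,
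\[
 \rho\le\frac{CA(\beta)_\ell}{n^{\underline k}\,(\beta)_{n-k}}\le\frac{CA}{n^{\underline\tau}} .
\]
If $A=|a_\tau|$, take $u=\tau$. Otherwise $a_{\tau+1}=-nA$ by Lemma~\ref{lem:charlier}(d), and we take $u=\tau+1$. In either case $y_u\ge A/n^{\underline\tau}\ge c\rho$. As $\rho\le1$, the theorem follows from~\eqref{eq:thetalower}.
\end{proof}

We claimed in Section~\ref{sec:intro} that $\tau\le k$ when $\alpha=1$ and $k\ge2$. Indeed,~\eqref{eq:rec} gives $a_k=-(k-1)a_{k-2}$. If $a_0,\dots,a_k$ were all non-negative, then $a_{k-2}=0$, so $k\ge3$. Then $a_{k-1}=-(k-2)a_{k-3}$ would force $a_{k-3}=0$ as well, and two consecutive terms cannot vanish.

\section{Future Work and Open Questions}

Our results leave two ranges open. The first is small $n$, since we have not computed $n_0$. The second is $k=n-o(n)$, where the answer must eventually change. For example, if $\alpha=1$ and $k=n-3$, then $\eta^\lambda_k+\binom n2$ is the sum of the squared contents of $\lambda$. A square of side $\sqrt n$ then has a smaller eigenvalue than the shapes $\Lambda_s$, whose width is about $2\sqrt n$. It would be interesting to locate the transition.

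For the exceptional $k$ at which the hypothesis of Theorem~\ref{thm:main}(ii) fails, one still has to compare the boundedly many shapes $\Lambda_s$. We do not know whether, for large $n$, a shape with $0<s<\lfloor n/\ell\rfloor$ can be the unique minimizer.

\begin{thebibliography}{99}
\bibitem{AF} P.~Alexandersson and V.~F\'eray, Shifted symmetric functions and multirectangular coordinates of Young diagrams, \emph{J. Algebra} 483 (2017).
\bibitem{BCIM} A.~E.~Brouwer, S.~M.~Cioab\u{a}, F.~Ihringer, and M.~McGinnis, The smallest eigenvalues of Hamming graphs, Johnson graphs and other distance-regular graphs with classical parameters, \emph{J. Combin. Theory Ser. B} 133 (2018).
\bibitem{CG} M.~Conder and C.~D.~Godsil, The symmetric group as a polynomial space, in \emph{Coding Theory, Design Theory, Group Theory}, Wiley, 1993.
\bibitem{Ellis} D.~Ellis, Forbidding just one intersection, for permutations, \emph{J. Combin. Theory Ser. A} 126 (2014).
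\bibitem{EL} D.~Ellis and N.~Lifshitz, Approximation by juntas in the symmetric group, and forbidden intersection problems, \emph{Duke Math. J.} 171 (2022).
\bibitem{FL} Y.~Filmus and N.~Lindzey, Harmonic polynomials on perfect matchings, \emph{S\'em. Lothar. Combin.} 86B (2022).
\bibitem{GM} C.~Godsil and K.~Meagher, An algebraic proof of the Erd\H{o}s--Ko--Rado theorem for intersecting families of perfect matchings, \emph{Ars Math. Contemp.} 12 (2017).
\bibitem{Hoeffding} W.~Hoeffding, On the distribution of the number of successes in independent trials, \emph{Ann. Math. Statist.} 27 (1956).
\bibitem{KLW1} C.~Y.~Ku, T.~Lau, and K.~B.~Wong, Cayley graph on symmetric group generated by elements fixing $k$ points, \emph{Linear Algebra Appl.} 471 (2015).
\bibitem{KLW2} C.~Y.~Ku, T.~Lau, and K.~B.~Wong, The smallest eigenvalues of the 1-point fixing graph, \emph{Linear Algebra Appl.} 493 (2016).
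\bibitem{Lassalle} M.~Lassalle, Une formule du bin\^ome g\'en\'eralis\'ee pour les polyn\^omes de Jack, \emph{C. R. Acad. Sci. Paris S\'er. I} 310 (1990).
\bibitem{Lindzey} N.~Lindzey, Jack derangements, arXiv preprint, 2023.
\bibitem{Lovasz} L.~Lov\'asz, On the Shannon capacity of a graph, \emph{IEEE Trans. Inform. Theory} 25 (1979).
\bibitem{Macdonald} I.~G.~Macdonald, \emph{Symmetric Functions and Hall Polynomials}, 2nd ed., Oxford University Press, 1995.
\bibitem{OO} A.~Okounkov and G.~Olshanski, Shifted Jack polynomials, binomial formula, and applications, \emph{Math. Res. Lett.} 4 (1997).
\bibitem{Renteln} P.~Renteln, On the spectrum of the derangement graph, \emph{Electron. J. Combin.} 14 (2007).
\bibitem{Stanley} R.~P.~Stanley, Some combinatorial properties of Jack symmetric functions, \emph{Adv. Math.} 77 (1989).
\bibitem{Tarnanen} H.~Tarnanen, Upper bounds on permutation codes via linear programming, \emph{European J. Combin.} 20 (1999).
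\end{thebibliography}

\end{document}
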